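\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\D}{{\cal D}}
\newcommand{\C}{{\cal C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large \bf Unitarity beyond the diagonal metric in the $k$-parametric
discrete square well and the classification of the corridors to its
multiply degenerate exceptional points}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}

Znojil's $N$-site square well with $k$ non-Hermitian boundary
couplings is known to possess a Hilbert-space metric in the cube
$|\lambda_j|<1$. The walls $|\lambda_j|=1$ divide the space of
couplings into $2^k$ cells, and the cube is only one of them. We
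determine, for all $k$ and $N$, which cells support unitary evolution.
All of them do when $N$ is even, and exactly
$\binom{k}{\lfloor k/2\rfloor}$ do when $N$ is odd. Each such cell
contains a corridor of real spectra ending at any prescribed vertex of
the cube. For the other cells we find the exact minimal number of
complex levels. A single closed formula gives a metric at every
physical point of every cell. We also decide which faces of the cube
are true phase boundaries, give the Jordan structure and the
unfoldings at the vertices, and count the complex levels exactly on
long lattices. The cube is recovered, in volume, as $N\to\infty$.

\section{Introduction}

A non-Hermitian Hamiltonian generates unitary evolution as long as it
is self-adjoint in some positive inner product \cite{Geyer}. The limits
of this regime are marked by exceptional points (EPs), where the
Hamiltonian ceases to be diagonalizable \cite{Kato}. Models in which
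these limits can be studied for arbitrarily many parameters are rare.

One of them was proposed by Znojil \cite{Z13}. It is a discrete square
well on $N$ sites with $k$ couplings near each end. The main result of
\cite{Z13} is a diagonal metric, together with a tridiagonal
deformation of it, in the cube $|\lambda_j|<1$. The phase transitions
were attributed to the singularities of this metric. Their variety was
illustrated by five paths through the parameter space at $N=11$ and
$k=4$.

The failure of one metric does not exclude the existence of another,
however. In this paper we treat all real couplings, all $k\ge1$ and all
$N\ge2k+1$. Outside the cube the diagonal metric becomes indefinite,
and we show that its signs control the spectrum. Their alternating sum
gives the exact minimum of the number of complex levels
(Theorem~\ref{main}). The number of negative signs gives an upper
bound, which is attained on every sufficiently long lattice
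(Theorem~\ref{long}). Wherever the spectrum is real and simple, a
positive metric is supplied by Proposition~\ref{metric}. All proofs are
analytic.

\section{Hidden Hermiticity and indefinite metrics}

A {\em metric} for a matrix $H$ is a positive definite solution of
\begin{equation}
H^\dagger\Theta=\Theta H .\label{qh}
\end{equation}
It exists if and only if $H$ is diagonalizable with real spectrum. The
set of couplings for which it exists is the {\em physical domain}
$\D_N$. We write $n_c$ for the number of non-real eigenvalues.
Eigenvalues are always counted with algebraic multiplicity.

We call a real tridiagonal matrix $X$ a {\em chain}, and the products
$a_j=X_{j,j+1}X_{j+1,j}$ its {\em links}. If the diagonal vanishes and
the order is $m$, the characteristic polynomial is
\begin{equation}
P_m(E;a)=\sum_{M}E^{m-2|M|}\prod_{j\in M}(-a_j),\qquad
P_{m+1}=EP_m-a_mP_{m-1},\label{match}
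\end{equation}
with $P_0=1$. Here $M$ runs over the subsets of $\{1,\dots,m-1\}$
without two consecutive elements. We shall use three elementary facts.
\begin{itemize}
\item[(C1)] If one of the two off-diagonals has no zero entry, each
eigenvalue has a single Jordan block. If all links are positive, the
spectrum is real and simple.
\item[(C2)] A chain with non-zero links and zero diagonal is singular
exactly when its order is odd. If the last diagonal entry alone is made
non-zero, it is never singular. Indeed, each of these determinants has
at most one term.
\item[(C3)] Let $X$ be a non-singular chain whose real eigenvalues are
simple. Attach a new first site, with zero diagonal entry, by a
sufficiently small link of either sign. Then $n_c$ is unchanged and the
real eigenvalues stay simple. This follows by continuity from the
polynomial $E\det(E-X)$.
\end{itemize}

Indefinite solutions of (\ref{qh}) also carry spectral information. The
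following lemma is an application of the standard theory of indefinite
inner products \cite{GLR}.

\begin{lem}\label{sig}
Let $X$ be a chain of order $m$ with zero diagonal and non-zero links.
Choose signs $\eps_1,\dots,\eps_m$ with
$\eps_j\eps_{j+1}={\rm sgn}\,a_j$, and put $T=\sum\eps_j$ and
$S=\sum(-1)^j\eps_j$. Then $X$ has at least $|T|$ real eigenvalues and
at least $2\lfloor|S|/2\rfloor$ non-zero purely imaginary ones.
\end{lem}

\begin{proof}
Let $Y$ be self-adjoint for a non-degenerate Hermitian form. Its root
spaces at $\mu$ and $\mu'$ are orthogonal unless $\mu'=\bar\mu$. The
non-real eigenvalues therefore contribute nothing to the signature,
which is the sum of the signatures of the real root spaces.

There is a real diagonal matrix $D$, with signs $\eps_j$, such that
$DX$ is symmetric. Taking $Y=X$ and the form $D$ proves the first
claim. The matrix $\Gamma={\rm diag}((-1)^j)$ anticommutes with $X$, so
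$\Gamma DX$ is antisymmetric. Thus $Y=iX$ is self-adjoint for the form
$\Gamma D$, of signature $S$. By (C1), the root space of $Y$ at zero is
a single Jordan block, of size $r\ge0$ say. Its image under
$Y^{\lceil r/2\rceil}$ is a neutral subspace of dimension
$\lfloor r/2\rfloor$, so this root space contributes at most one to
$|S|$. Hence $X$ has at least $|S|-1$ non-zero imaginary eigenvalues.
Their number is even, and the second claim follows.
\end{proof}

\section{Earlier solvable cases}

\subsection{Square wells}

For $k=1$ and $|\lambda|<1$, all solutions of (\ref{qh}) were found in
\cite{Z09}. It was also noticed there that the $N=4$ spectrum stays
real up to $|\lambda|=\sqrt5/2$. The extra interval was set aside
because two levels cross at $|\lambda|=1$. Two and three couplings were
treated in \cite{ZW}, where the plots show complex levels returning to
the real axis. Complete sets of pseudometrics for related chains appear
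in \cite{Ruz}. The usual criterion of reality for non-reciprocal chains
is positivity of all links (see, e.g., \cite{Zeng}). In our model this
is precisely the condition $|\lambda_j|<1$.

\subsection{Corridors of unitarity}

The idea of reaching a higher-order EP through a corridor of real
spectra is developed in \cite{Z19}. Recent constructions concern EPs of
order four \cite{Z26} and a Kitaev chain \cite{GSZ}. We know of no
earlier determination, for the model of \cite{Z13} at general $k$, of
the cells in which such corridors exist.

\subsection{Chains with links of both signs}

Truncations of chains with one negative square were studied in
\cite{DPW}. Sign patterns of Schwarz matrices, which will occur below
at even $N$, are the subject of \cite{Tya}. Eschenbach, Hall and Li
\cite{EHL} asked when the signs of the links of a zero-diagonal chain
fix the number of its real eigenvalues. Rana and Bandopadhyay \cite{RB}
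disproved the proposed answer and settled the orders up to five. Our
method settles all orders (Remark~\ref{pattern}).

\section{The $k$-parametric model outside the cube}

We work with $K=2I-H$, which has the same metrics as the Hamiltonian
$H$ of \cite{Z13}. It is the $N\times N$ chain with zero diagonal and
\[
K_{j,j+1}=1+\lambda_j,\qquad K_{j+1,j}=1-\lambda_j ,
\]
where $\lambda_{N-j}=-\lambda_j$, and $\lambda_j=0$ for $k<j<N-k$. The
free parameters are $\lambda=(\lambda_1,\dots,\lambda_k)$. The sequence
$\lambda_1,\lambda_2,\dots$ is written $\lambda,-\mu,\nu,-\rho,\dots$
in \cite{Z13}. Put
\[
a_j=1-\lambda_j^2\le1\quad(j\le k),\qquad a_j=1\quad(j>k),\qquad
A=a_1\cdots a_k .
\]
For $\sigma\in\{\pm1\}^k$, the {\em cell} $\C_\sigma$ is the set of
$\lambda$ with ${\rm sgn}\,a_j=\sigma_j$ for $j\le k$. The cube is the
cell with all $\sigma_j=+1$. Each vertex $\lambda\in\{\pm1\}^k$ of the
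cube lies in the closure of every cell.

Let $D$ be the diagonal matrix of \cite{Z13}, with
\[
d_j=d_{N+1-j}=\prod_{i=j}^k\frac{1-\lambda_i}{1+\lambda_i}\quad(j\le k)
\]
and $d_j=1$ on the remaining sites. In every cell it is invertible and
satisfies $K^TD=DK$. For $j\le k$ the sign of $d_j$ is
$\eps_j=\sigma_j\cdots\sigma_k$. We attach to the cell the integers
\begin{equation}
\kappa=\#\{j\le k:\eps_j=-1\},\qquad
W=\sum_{j=1}^k(-1)^{k-j}\eps_j,\qquad
\delta={\rm dist}(W,\{0,1\}).\label{inv}
\end{equation}

\subsection{Parity sectors and an example at $N=11$}

The matrix $K$ commutes with the reflection $R$ of the lattice. It
therefore splits into an even and an odd sector $K_\pm$, and its
characteristic polynomial factorizes as $\chi=\chi_+\chi_-$. For
$N=2n$, $K_\pm$ is the leading $n\times n$ block of $K$ with $\pm1$
added in the last diagonal place. For $N=2n+1$, $K_-$ is the leading
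block of order $n$, and $K_+$ is the leading block of order $n+1$ with
its $(n+1,n)$ entry doubled. Consequently
\begin{equation}
\begin{array}{ll}
\chi_\pm=P_n\mp P_{n-1}&(N=2n),\\[1mm]
\chi_-=P_n,\quad\chi_+=2P_{n+1}-EP_n\quad&(N=2n+1).
\end{array}\label{sect}
\end{equation}
At even $N$ the spectrum of $K_-$ is minus that of $K_+$.

Take $N=11$ and $k=4$, as in \cite{Z13}, and consider the path
\begin{equation}
\lambda_1^2=\lambda_3^2=1+\frac h{10},\qquad\lambda_2^2=1-h,\qquad
\lambda_4^2=1+\frac h{100},\qquad0<h\le1.\label{ex}
\end{equation}
Three of the four couplings exceed one in modulus. With $y=E^2$,
formula (\ref{match}) gives exactly
\begin{align*}
\chi_-&=E\,(y^2-0.79\,h\,y+0.001\,h^2),\\
\chi_+&=y^3-(2+0.79\,h)\,y^2+(1.6\,h+0.001\,h^2)\,y-0.02\,h^2 .
\end{align*}
The quadratic has two distinct positive roots. At $y=0$, $h/10$ and $h$
the cubic takes the values
\[
-0.02\,h^2<0,\qquad0.12\,h^2-0.0068\,h^3>0,\qquad
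-0.42\,h^2+0.211\,h^3<0,
\]
so it has three distinct positive roots. The whole path lies in
$\D_{11}$. For a suitable choice of the signs of the $\lambda_j$ it
ends at the ninefold degeneracy of \cite[Fig.~1]{Z13}.

\subsection{The Hermitizing metrics in an arbitrary cell}

Along (\ref{ex}) the matrix $D$ is indefinite. It can be corrected
without any knowledge of the eigenvalues. The use of $\chi'$ for this
purpose is modelled on Hermite's classical test for real roots.

\begin{prop}\label{metric}
Let $\lambda\in\C_\sigma$.
\begin{itemize}
\item[(i)] The matrix
\begin{equation}
\Theta_*=D\,R\,\chi'(K)\label{star}
\end{equation}
is a symmetric solution of (\ref{qh}). It is positive definite if and
only if $\lambda\in\D_N$.
\item[(ii)] If $\lambda\in\D_N$, there is a metric with
$\Theta_{ij}=0$ for $|i-j|>4\kappa$, whatever the value of $N$. Outside
the cube no metric is tridiagonal.
\end{itemize}
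\end{prop}

\begin{proof}
(i) The matrix $R$ commutes with $D$ and $K$, and $DK$ is symmetric.
Hence $\Theta_*$ is a symmetric solution, and its positivity implies
$\lambda\in\D_N$.

Conversely, let $\lambda\in\D_N$. By (C1) the eigenvalues $E_n$ are
simple. The real eigenvectors are mutually orthogonal with respect to
every solution of (\ref{qh}). Let $\psi$ belong to $E_n$. Then
$\psi_1\ne0$ and $R\psi=\varrho\psi$ with $\varrho=\pm1$, and the
spectral projector is $\psi\psi^TD/(\psi^TD\psi)$. By Cramer's rule,
\[
\big[(E-K)^{-1}\big]_{1N}=\frac{\prod_{j<N}K_{j,j+1}}{\chi(E)}
=\frac A{\chi(E)} .
\]
Comparing residues at $E_n$ gives
$\psi^TD\psi=\varrho\,d_1\psi_1^2\,\chi'(E_n)/A$. Since
$d_1/A=\prod_{j\le k}(1+\lambda_j)^{-2}$, we obtain
\[
\psi^T\Theta_*\psi=\varrho\,\chi'(E_n)\,\psi^TD\psi
=\frac{\psi_1^2\,\chi'(E_n)^2}{\prod_{j\le k}(1+\lambda_j)^2}>0 .
\]

(ii) If $\Theta$ solves (\ref{qh}), then $D^{-1}\Theta$ commutes with
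$K$. By (C1), $\Theta=Dp(K)$ for a polynomial $p$ of degree less than
$N$. The half-bandwidth of this matrix equals $\deg p$. For real $p$ it
is a metric exactly when each $p(E_n)$ has the sign of the
corresponding number $\psi^TD\psi$. By Sylvester's law of inertia,
$2\kappa$ of these numbers are negative. Ordered by energy, they change
sign at most $4\kappa$ times. We choose $p$ with one zero in each gap
where a change occurs. Finally, if $\deg p\le1$, the diagonal of
$Dp(K)$ consists of the numbers $p(0)d_j$. Outside the cube they cannot
all be positive.
\end{proof}

\begin{rem}
The tridiagonal metric of \cite{Z13} is $D(I+vK)$. The proof shows that
it is positive exactly when $\lambda$ lies in the cube and
$|v|\max_nE_n<1$.
\end{rem}

\section{The spectral properties of the model}

\subsection{The EP degeneracies on the boundary of the cube}

The matrix $D$ vanishes or diverges in some entries on every face of
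the cube. Most faces nevertheless mark no phase transition.

\begin{prop}\label{face}
Consider an open face, on which $|\lambda_j|=1$ and $|\lambda_i|<1$ for
the other $i\le k$. If $N$ and $j$ are both odd, every point of the
face is an EP. Otherwise almost every point of the face is interior to
$\D_N$, and near such a point the metric can be chosen analytic in
$\lambda$.
\end{prop}

\begin{proof}
On the face, $\chi_\pm=P_j\,r_\pm$, where $r_\pm$ belongs to the part
of $K_\pm$ beyond site $j$. By (C1) each factor has simple real roots,
and a common root gives a non-trivial Jordan block. By (C2), zero is a
common root in some sector exactly when $N$ and $j$ are both odd.

In the other cases, multiply $a_1,\dots,a_{j-1}$ by a small positive
number. This leaves $r_\pm$ unchanged and moves the non-zero roots of
$P_j$ towards the origin, so that no common root remains. The two
resultants are therefore non-zero almost everywhere on the face. At
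such a point both sectors have simple real spectra, and this persists
in a neighbourhood. In each sector the spectral projectors $\Pi_n$ are
analytic there, and $\sum_n\Pi_n^T\Pi_n$ is a metric.
\end{proof}

At a vertex all of $a_1,\dots,a_k$ vanish. Let ${\cal N}_m$, for $m=k$
or $k+1$, be the leading $m\times m$ block of $K$ there. It is
nilpotent.

\begin{prop}\label{jordan}
At a vertex, the restriction of $K$ to its root space at $E=0$ is
similar to ${\cal N}_k\oplus{\cal N}_k$ for even $N$, and to
${\cal N}_k\oplus{\cal N}_{k+1}$ for odd $N$.
\end{prop}

\begin{proof}
Each sector is block triangular. Its diagonal blocks are ${\cal N}_k$
and a chain $B$, possibly empty, with positive links. Diagonalize $B$.
Its non-zero eigenvalues are decoupled from ${\cal N}_k$ by a
similarity. By (C2), $B$ is singular only for odd $N$, and then in
exactly one sector. Its left and right null vectors have non-zero first
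components. The zero mode is therefore coupled to site $k$, in the same
direction as site $k+1$ was. A diagonal rescaling turns the resulting
block into ${\cal N}_{k+1}$.
\end{proof}

\begin{rem}
At the vertex $(1,-1,1,\dots)$ used in \cite{Z13} we have
${\cal N}_m^2=0$ and ${\rm rank}\,{\cal N}_m=\lfloor m/2\rfloor$. The
ninefold degeneracy at $N=11$, $k=4$ thus has Jordan type
$(2,2,2,2,1)$. The isospectral vertex $(1,1,1,1)$ has type $(5,4)$.
\end{rem}

\subsection{A normal form of the unfoldings}

Expanding the determinants along the $k$-th link gives
\begin{equation}
\chi_\pm=b_\pm(E)\,P_k-a_k\,c_\pm(E)\,P_{k-1}.\label{split}
\end{equation}
The polynomials $b_\pm$ and $c_\pm$ do not depend on $\lambda$. The
roots of $b_\pm=\det(E-B)$ are real and simple, with $B$ as in the
preceding proof. For even $N$ we put $\gamma=c_+(0)/b_+(0)$, which is
finite and non-zero by (C2). For odd $N$, exactly one sector has
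$b(0)=0$, and in that sector we put $\gamma=c(0)/b'(0)$. This number is
positive: it is a residue of the $(1,1)$ entry of $(E-B)^{-1}$, doubled
if $N=2k+1$.

\begin{prop}\label{normal}
Fix $\alpha\in\mathbb R^k$. Let $a_j=t^2\alpha_j$ for $j<k$, and let
$a_k=t^2\alpha_k/\gamma$ for odd $N$ and $a_k=t\alpha_k/\gamma$ for
even $N$. As $t\to0^+$, the eigenvalues tending to zero are
$t\,(x+o(1))$. In the two sectors, $x$ runs over the roots of
\[
\begin{array}{ll}
P_k(x;\alpha)\quad\mbox{and}\quad P_{k+1}(x;\alpha)&(N\mbox{ odd}),\\[1mm]
q(x)=P_k(x;\alpha)-\alpha_kP_{k-1}(x;\alpha)\quad\mbox{and}\quad q(-x)
\quad&(N\mbox{ even}).
\end{array}
\]
If each of the two polynomials has simple roots, then for small $t>0$
each sector has a simple spectrum, and $n_c$ equals the total number of
their non-real roots.
\end{prop}

\begin{proof}
Insert $E=tx$ in (\ref{split}) and use
$P_m(tx;t^2\alpha)=t^mP_m(x;\alpha)$. For even $N$ we get
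$t^{-k}\chi_+(tx)\to b_+(0)q(x)$. For odd $N$, the sector with
$b(0)\neq0$ gives the limit $b(0)P_k$. In the other sector we divide by
$t^{k+1}$ and obtain
$b'(0)(xP_k-\alpha_kP_{k-1})=b'(0)P_{k+1}$. The convergence is locally
uniform, so Hurwitz's theorem applies. The remaining eigenvalues tend
to the simple real non-zero roots of $b_\pm$. Since all polynomials are
real, a simple real limit is approached by a real root.
\end{proof}

\begin{rem}
The normal form realizes almost every splitting allowed by its
symmetries. Given monic $P_{k+1}$ and $P_k$ with the parities of their
degrees, the relations $\alpha_jP_{j-1}=xP_j-P_{j+1}$ determine
$\alpha_k,\dots,\alpha_1$ in turn, provided that none of them vanishes.
They are rational functions of the coefficients and are not identically
zero, so this is the generic case. For even $N$ one starts from the
even and odd parts of an arbitrary monic $q$, as in the classical
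construction of Schwarz matrices \cite{Tya}.
\end{rem}

\subsection{A typology of the cells}

It remains to see which normal forms are compatible with given signs.
We remove strong links one at a time. This is the decimation step of
Ma, Dasgupta and Hu \cite{MDH}; widely separated scales are also a
standard tool for sign patterns \cite{EHL,RB}.

\begin{lem}\label{dec}
Let $k\ge0$, $s_1,\dots,s_k\in\{\pm1\}$ and $s_{k+1}=-1$. Put
$W=s_1+\dots+s_k$ and $\delta={\rm dist}(W,\{0,1\})$. There are numbers
$\alpha_1,\dots,\alpha_k$ with signs $\sigma_j=-s_js_{j+1}$ such that:
\begin{itemize}
\item[(a)] each of $P_k(x;\alpha)$ and $P_{k+1}(x;\alpha)$ has simple
roots, all of them real or purely imaginary;
\item[(b)] $P_k$ has $2\lfloor|W|/2\rfloor$ non-real roots, and the two
polynomials together have $2\delta$.
\end{itemize}
\end{lem}

\begin{proof}
The roots are symmetric with respect to both axes. A simple root on
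either axis therefore stays on it under small changes of the
polynomial. A zero-diagonal chain of order $m$ with negative links has
simple imaginary eigenvalues, of which $2\lfloor m/2\rfloor$ are
non-zero.

Suppose first that $s_1=\dots=s_k$. If $W=-k$, we take all
$\alpha_j=-1$. The total is
$2\lfloor k/2\rfloor+2\lfloor(k+1)/2\rfloor=2k=2\delta$. If $W=k\ge1$,
we take $\alpha_k=\Lambda^2$ and the other $\alpha_j=-1$. As
$\Lambda\to\infty$, we have $-\Lambda^{-2}P_{k+1}\to P_{k-1}$, and the
two remaining roots of $P_{k+1}$ are real and asymptotic to
$\pm\Lambda$. The total is
$2\lfloor k/2\rfloor+2\lfloor(k-1)/2\rfloor=2(k-1)=2\delta$.

Otherwise $s_j=-s_{j+1}$ for some $j<k$, so that $\sigma_j=+1$. Delete
these two letters. This does not change $W$, and induction gives links
$\alpha'$ for the shorter word. If $j>1$, one of them, $\beta$, joins
the former sites $j-1$ and $j+2$. Its sign is
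$-s_{j-1}s_{j+2}=\sigma_{j-1}\sigma_{j+1}$. Keep all the other links
and set
\[
\alpha_{j-1}=\sigma_{j-1}\Lambda,\qquad\alpha_j=\Lambda^2,\qquad
\alpha_{j+1}=\sigma_{j+1}|\beta|\Lambda .
\]
If $j=1$, omit $\alpha_0$ and read $|\beta|$ as $1$. In (\ref{match}),
the terms of order $\Lambda^2$ are those containing $\alpha_j$ and
those containing $\alpha_{j-1}\alpha_{j+1}=\Lambda^2\beta$. They
correspond to the terms of the shorter chain without and with $\beta$,
respectively. For $m=k,k+1$ it follows that
\[
-\Lambda^{-2}P_m(x;\alpha)\to P_{m-2}(x;\alpha'),\qquad
\Lambda^{-m}P_m(\Lambda x;\alpha)\to x^{m-2}(x^2-1).
\]
For large $\Lambda$, each polynomial thus acquires two simple real
roots, and the other roots keep their types.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
For all $k\ge1$, $N\ge2k+1$ and $\sigma\in\{\pm1\}^k$,
\[
\min_{\lambda\in\C_\sigma}n_c=
\begin{cases}0,&N\mbox{ even},\\ 2\delta,&N\mbox{ odd},\end{cases}
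\]
with $\delta$ defined by (\ref{inv}). The minimum is attained, with $K$
diagonalizable, along an analytic curve in $\C_\sigma$ ending at any
prescribed vertex of the cube.

For even $N$, the domain $\D_N$ therefore meets all $2^k$ cells. For
odd $N$ it meets $\C_\sigma$ if and only if $W\in\{0,1\}$, which
happens for exactly $\binom k{\lfloor k/2\rfloor}$ cells. More
generally, for odd $N$ and $0\le r\le k$, exactly
$\binom k{\lfloor(k-r)/2\rfloor}$ cells have the minimum $2r$.
\end{thm}

\begin{proof}
Let $N$ be odd, and apply Lemma~\ref{sig} to $K$ with the signs of $D$.
In the sum $\sum_{j=1}^N(-1)^{k-j}\,{\rm sgn}\,d_j$, the first $k$
sites contribute $W$. So do the last $k$, because reflection preserves
the parity of a site. The odd number of middle sites contribute $-1$.
Hence $|S|=|2W-1|=2\delta+1$, and $n_c\ge2\delta$ throughout the cell.
Now put $s_j=(-1)^{k-j}\eps_j$ and $s_{k+1}=-1$, so that
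$-s_js_{j+1}=\sigma_j$. Lemma~\ref{dec} and Proposition~\ref{normal}
give a curve $a(t)$ with signs $\sigma$ on which $n_c=2\delta$ for
small $t>0$.

Let $N$ be even. The polynomial $q$ belongs to the chain of order $k$
with links $\alpha_1,\dots,\alpha_{k-1}$ whose only non-zero diagonal
entry is the last one, $\alpha_k$. Choose $\alpha_k$ with the sign of
$\gamma\sigma_k$. Then attach the sites $k-1,\dots,1$ in turn, by small
links with the prescribed signs. By (C2) and (C3) the roots stay real,
simple and non-zero at each step. Proposition~\ref{normal} gives a
curve on which $n_c=0$.

In both cases the sector spectra are simple, so $K$ is diagonalizable.
The curve $\lambda_j(t)=\tau_j\sqrt{1-a_j(t)}$ ends at the vertex
$\tau\in\{\pm1\}^k$.

Finally, $\sigma\mapsto(s_1,\dots,s_k)$ is a bijection of $\{\pm1\}^k$.
We have $\delta=r$ exactly when $W=-r$ or $W=r+1$. Just one of these
two values has the parity of $k$, and it is taken by
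$\binom k{\lfloor(k-r)/2\rfloor}$ words.
\end{proof}

\begin{rem}
For $k=4$ and odd $N$ the physical cells are
\[
({+}{+}{+}{+}),\ ({+}{+}{+}{-}),\ ({+}{-}{+}{+}),\ ({+}{-}{+}{-}),\
({-}{+}{-}{+}),\ ({-}{+}{-}{-}).
\]
The path (\ref{ex}) lies in the last one. In the other ten cells no
choice of the couplings gives a real spectrum.
\end{rem}

\begin{rem}\label{pattern}
Fix the signs $\sigma_1,\dots,\sigma_{m-1}$ of the links of an
arbitrary zero-diagonal chain. By Lemmas \ref{sig} and \ref{dec}, the
largest possible number of real eigenvalues is
$m-2\lfloor|S|/2\rfloor$. Reversing the signs of all links multiplies
the spectrum by $i$ and exchanges $S$ and $T$. The same lemmas then
show that the smallest possible number is $|T|$.

The sum $|S|+|T|$ is twice the larger of
$|\sum_{j\,{\rm odd}}\eps_j|$ and $|\sum_{j\,{\rm even}}\eps_j|$. The
two extremes therefore coincide exactly when $\eps_j$ is constant on
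the odd sites or, for even $m$, on the even sites. In other words, the
pattern is consistent in the sense of \cite{EHL,RB} if and only if
$\sigma_{2i-1}=\sigma_{2i}$ for all admissible $i$, or $m$ is even and
$\sigma_{2i}=\sigma_{2i+1}$ for all admissible $i$. In that case $X^2$
restricted to the relevant sublattice is a chain with positive links,
and by (C1) and (C2) all eigenvalues of $X$ are simple. This answers
the question, left open in \cite{RB}, whether such a consistent pattern
can allow a repeated real eigenvalue.
\end{rem}

\subsection{Long lattices}

Since $D$ has $2\kappa$ negative entries, the general theory \cite{GLR}
allows at most $4\kappa$ non-real eigenvalues. We show that on a long
lattice this bound is attained. The tool is the Jost function of the
half-infinite chain, familiar in the case of positive links \cite{DS}.

\begin{thm}\label{long}
In the cell $\C_\sigma$ one has $n_c\le4\kappa$ for every $N$. Put
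$L=2+\max_{j\le k}|a_j|$. If
\begin{equation}
N\,|A|\ge16\,k^2L^{3k},\label{thr}
\end{equation}
then $n_c=4\kappa$ and the real eigenvalues are simple.
\end{thm}

\begin{proof}
{\em The secular equation.} Put $E=z+1/z$ and $w=z^2$. Define
$F_j(w)=1$ for $j\ge k$, and
\[
F_{j-1}=(1+w)F_j-a_jwF_{j+1}\quad(j=k,\dots,1),\qquad F=F_0 .
\]
Then $\deg F\le k$ and $F(0)=1$. The functions $u_j=z^jF_j(z^2)$
satisfy $u_{j-1}=Eu_j-a_ju_{j+1}$. Hence $P_ju_j-a_jP_{j-1}u_{j+1}$ is
independent of $j$ and equals $u_0$. For $j\ge k$ this reads
$P_{j+1}-zP_j=z^{-j-1}F(w)$. Combining it with the same identity at
$1/z$, we get
\[
(z^{-1}-z)P_j=z^{-j-1}F(w)-z^{j+1}F(1/w)\qquad(j\ge k).
\]
For either parity of $N$, substitution in (\ref{sect}) yields
\begin{equation}
(1-w)\,z^N\chi(E)=F(w)^2-w^{N+1}F(1/w)^2=:Z(w).\label{Z}
\end{equation}
The polynomial $Z$ has degree $N+1$. The symmetric part $K_0$ of $K$ is
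the free chain, of norm less than $2$, so all real eigenvalues of $K$
lie in $(-2,2)$. It follows that $n_c$ is the number of zeros of $Z$
off the unit circle.

{\em The zeros of $F$.} For $z=e^{i\varphi}$ the recurrence gives
\begin{equation}
{\rm Im}\,(u_j\bar u_{j-1})=a_j\cdots a_k\sin\varphi
\qquad(1\le j\le k).\label{wr}
\end{equation}
At $z=1$, the inequalities $a_j\le1$ give
$u_0\ge u_1\ge\dots\ge u_k=1$ by downward induction. Moreover
$u_j(-1)=(-1)^ju_j(1)$. So no $u_j$ vanishes on the circle. As
$\varphi$ runs from $0$ to $\pi$, the ratio $u_j/u_{j-1}$ passes from
the positive to the negative real axis within the half-plane
$\eps_j\,{\rm Im}>0$. By conjugation symmetry its winding number on the
whole circle is $\eps_j$. If $F_j$ has $\zeta_j$ zeros in $|w|<1$, this
means that $1+2\zeta_j-2\zeta_{j-1}=\eps_j$. Since $\zeta_k=0$, we
obtain $\zeta_0=\kappa$.

{\em The count.} For $w=e^{i\theta}$ we have $Z=F^2(1-e^{i\Phi})$,
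where
\[
\Phi(\theta)=(N+1)\theta-4\arg F(e^{i\theta}).
\]
Over one period $\Phi$ increases by $2\pi(N+1-4\kappa)$. Thus $Z$ has
at least $N+1-4\kappa$ zeros on the circle, and $n_c\le4\kappa$. If
$\Phi'>0$ everywhere, there are exactly that many and they are simple.

Let $U=L^k$. By induction, the moduli of the coefficients of each $F_j$
sum to at most $U$. Hence $|F_1|\le U$ and $|F'|\le kU$ for $|w|\le1$.
If $|\sin\varphi|\le1/(4kU)$, then $|w-1|\le1/(2kU)$ and
$|F(w)|\ge F(1)-1/2\ge1/2$. Otherwise (\ref{wr}) with $j=1$ gives
$|F(w)|\ge|A|/(4kU^2)$. As $|A|\le U$, the latter bound holds on the
whole circle. Therefore
\[
\Phi'\ge N+1-4|F'/F|\ge N+1-16k^2U^3/|A| ,
\]
which is positive under (\ref{thr}).
\end{proof}

\begin{cor}\label{limit}
Let $k$ be fixed.
\begin{itemize}
\item[(i)] Given $\lambda$, let $m$ be the last index with $a_m=0$, or
$m=0$ if there is none. If $a_j>0$ for all $j>m$ and $P_m$ has only
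real roots, the spectrum is real for every $N$. Otherwise it is real
for only finitely many $N$.
\item[(ii)] ${\rm vol}\,\D_N=2^k+O(N^{-1}\log^{k-1}N)$ as $N\to\infty$.
\item[(iii)] For all sufficiently large even $N$, the values taken by
$n_c$ in $\C_\sigma$ are exactly $0,4,\dots,4\kappa$.
\end{itemize}
\end{cor}

\begin{proof}
(i) The polynomial $\chi$ is the product of $P_m^2$ and the secular
polynomial of the model with $N-2m$ sites and couplings
$\lambda_{m+1},\dots,\lambda_k$. Apply (C1) or Theorem~\ref{long} to
the latter.

(ii) We first bound $\D_N$ independently of $N$. Write $K=K_0+V$. The
antisymmetric matrix $V$ has rank at most $2k+2$, so at most $k+1$ of
its eigenvalues lie on the positive imaginary axis. The highest is
$i\|V\|$, and $\|V\|\ge\max|\lambda_j|$. If $\|V\|>4(k+1)$, some line
${\rm Im}\,E=y>0$ passes below $i\|V\|$ at a distance greater than $2$
from the spectrum of $V$. Since $V$ is normal and $\|K_0\|<2$, no
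eigenvalue of $V+sK_0$ meets this line for $0\le s\le1$. Then $K$ has
an eigenvalue above it. Hence $|\lambda_j|\le4k+4$ on $\D_N$.

The cube is contained in $\D_N$, and all other cells have $\kappa\ge1$.
By Theorem~\ref{long}, the rest of $\D_N$ satisfies
$\prod_j\big||\lambda_j|-1\big|\le|A|\le C_k/N$ for a constant $C_k$.
Within a fixed box, this set has volume $O(N^{-1}\log^{k-1}N)$.

(iii) The sectors have opposite spectra, so $n_c$ is a multiple of $4$.
For $0\le j\le k$, take the model on $N-2j$ sites with links
$a_i=\sigma_i$, $j<i\le k$. For large $N$ it has
$n_c=4\,\#\{i>j:\eps_i=-1\}$ by Theorem~\ref{long} (trivially if
$j=k$). Attach the sites $j,\dots,1$ to each sector by small links with
the prescribed signs. By (C2) and (C3), $n_c$ does not change. As $j$
varies we obtain all the listed values.
\end{proof}

\begin{rem}
The scale $|A|\sim1/N$ in (\ref{thr}) cannot be lowered in general.
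Take $k=1$, $N$ even and $\lambda_1^2=1+1/(4N)$. Then
$F=1+\lambda_1^2w$ and $\Phi(\pi)=(N-3)\pi$, while
\[
\Phi(\pi\pm1/N)-\Phi(\pi)\to\mp(4\arctan4-1),\qquad4\arctan4-1>\pi .
\]
For large $N$ the levels $(N-4)\pi$ and $(N-2)\pi$ are each crossed
three times. All $N+1$ zeros of $Z$ then lie on the circle, and the
spectrum is real.
\end{rem}

\begin{rem}
For $|t|>1$, the five $N=11$ paths of \cite{Z13} lie in the following
cells. The bounds come from Theorems \ref{main} and \ref{long} and from
the presence of the level $E=0$.
\begin{center}
\begin{tabular}{c|c|r|c|c}
Figure of \cite{Z13}&$\sigma$&$W$&$\kappa$&bounds\\ \hline
1&$({-}{-}{-}{-})$&$-4$&2&$n_c=8$\\
2&$({-}{-}{-}{+})$&$4$&2&$6\le n_c\le8$\\
3&$({-}{-}{+}{-})$&$2$&3&$2\le n_c\le10$\\
4&$({-}{+}{-}{-})$&$0$&2&$0\le n_c\le8$\\
5&$({+}{-}{-}{-})$&$-2$&3&$4\le n_c\le10$
\end{tabular}
\end{center}
In particular, the survival of three real levels on the fourth path,
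reported there as unexpected, is forced by $\kappa=2$.
\end{rem}

\section{Summary}

The physical domain of the $k$-parametric square well extends beyond
the cube in which its diagonal metric is positive, except when $k=1$
and $N$ is odd. It enters all $2^k$ cells at even $N$ and exactly
$\binom k{\lfloor k/2\rfloor}$ cells at odd $N$. In each of them it
reaches every vertex, and formula (\ref{star}) provides a metric. A
singularity of the diagonal metric is therefore not in itself a phase
transition. Among the open faces of the cube, only those with $N$ and
$j$ both odd consist entirely of EPs.

The two integers $W$ and $\kappa$ replace a case-by-case inspection of
paths. The first fixes the least possible number of complex levels at
odd $N$, and the second fixes their actual number on long lattices.

Three finer questions remain. We have counted the cells met by $\D_N$,
not its connected components. At odd $N$ we have not determined which
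values of $n_c$ between the two bounds occur. Finally, the constant in
(\ref{thr}) has not been optimized.

\end{document}
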